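\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cl}{{\mathbf Y_{\ell}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Extreme values of derivatives via Cauchy's inequality]
{Extreme Values of Derivatives of zeta and $L$-functions\\ via Cauchy's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cl$ be the $\ell$-th moment of the Dickman function. We give a short proof of D.~Yang's theorem that
\[
\max_{T\leqslant t\leqslant 2T}\big|\zeta^{(\ell)}(1+it)\big|\geqslant\big(\cl+o(1)\big)(\log_2T)^{\ell+1},
\]
with $o(1)$ uniform in the range $1\leqslant\ell\leqslant(\log_3T)/(\log_4T)$. We compute a single weighted average of $\zeta(s+it)$, for $s$ in a small disc about $1$, and obtain all derivatives at once from Cauchy's inequality. No count of smooth numbers is needed, and the only facts used about primes are the estimates of Chebyshev and Mertens. The argument applies equally to Dirichlet $L$-functions.
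\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of D.~Yang \cite[Theorem 1]{Y}. Write $\rho$ for the Dickman function and put $\cl=\int_0^\infty u^\ell\rho(u)\,du$. Yang's theorem is the second assertion below.

\begin{theorem}\label{thm:zeta}
There is an absolute constant $C$ such that, for all sufficiently large $T$ and all integers $\ell\geqslant0$,
\begin{equation}\label{eq:main}
\max_{T\leqslant t\leqslant 2T}(-1)^\ell\Real\zeta^{(\ell)}(1+it)\geqslant\Big(\cl-C\,\ell!\,\frac{\log_3T}{\log_2T}\Big)(\log_2T)^{\ell+1}.
\end{equation}
In particular,
\begin{equation}\label{eq:yang}
\max_{T\leqslant t\leqslant 2T}\big|\zeta^{(\ell)}(1+it)\big|\geqslant\big(\cl+o(1)\big)(\log_2T)^{\ell+1}\qquad(T\to\infty),
\end{equation}
where $o(1)$ is uniform in the range $1\leqslant\ell\leqslant(\log_3T)/(\log_4T)$.
\end{theorem}

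\begin{remark}
The numbers $\cl$ tend to infinity with $\ell$, so the additive error in \eqref{eq:yang} asserts more than a factor $1+o(1)$ would. It is the additive form that is proved here.
\end{remark}

A few more lines give the companion result \cite[Theorem 2]{Y} on Dirichlet $L$-functions.

\begin{theorem}\label{thm:L}
There is an absolute constant $C$ such that, for all sufficiently large primes $q$ and all integers $\ell\geqslant0$,
\[
\max_{\substack{\chi\,(\mathrm{mod}\,q)\\ \chi\neq\chi_0}}(-1)^\ell\Real L^{(\ell)}(1,\chi)\geqslant\Big(\cl-C\,\ell!\,\frac{\log_3q}{\log_2q}\Big)(\log_2q)^{\ell+1}.
\]
As $q\to\infty$, the first factor on the right is $\cl+o(1)$ uniformly for $1\leqslant\ell\leqslant(\log_3q)/(\log_4q)$.
\end{theorem}

For $\ell=0$, the constant $\mathbf Y_0=e^\gamma$ goes back to Littlewood (see \cite[Thm 8.9(A)]{T}). For $\ell\geqslant1$, lower bounds of order $(\log_2T)^{\ell+1}$ were obtained by Yang \cite{Y0}, with constant $e^\gamma\ell^\ell/(\ell+1)^{\ell+1}$, and by Dong and Wei \cite{DW}, with constant $e^\gamma/(\ell+1)$. The constant $\cl$ first appeared in \cite{Y}. Dong, Song, Wang and Zhang \cite{DSWZ} then treated the lines $\sigma=1-A/\log_2T$. Recently Dong, Q.~Yang, Zhao and Zhou \cite{DYZZ} extended \eqref{eq:yang} to Dedekind zeta functions.

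The proofs in \cite{Y,DSWZ,DYZZ} follow a common plan. The resonance method of Voronin \cite{V} and Soundararajan \cite{So} is applied to a Dirichlet polynomial approximating the $\ell$-th derivative. This leads to a weighted sum of $(\log k)^\ell/k$ over smooth integers $k$, which has no Euler product. The sum is truncated, and the integers with many prime factors are removed by Rankin's trick. What remains is evaluated by partial summation, using Hildebrand's asymptotic formula for the number of smooth integers (or a generalization of it) and de Bruijn's asymptotic formula for $\rho$. Each step has to be made uniform in $\ell$.

We apply the resonance method to $\zeta$ itself, with a complex shift, and differentiate only at the end. The sum to be evaluated is then an Euler product, and $\ell$ plays no part until the last step. All of the smooth number analysis is replaced by the following estimate.

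\begin{proposition}\label{prop}
For large $T$, put $\lambda=\log_2T$ and $y=\lfloor(\log T)/(4\lambda)\rfloor$. Let $\M$ be the set of divisors of $y!$, and let
\[
G(s)=\frac1{|\M|}\sum_{n\in\M}\sum_{k\mid n}\frac1{k^s},\qquad F(z)=\int_0^\infty e^{uz}\rho(u)\,du.
\]
Then, uniformly for complex $z$ with $|z|\leqslant1$,
\[
G(1-z/\lambda)=\lambda F(z)+O(\log\lambda).
\]
\end{proposition}

The ingredients of Proposition \ref{prop} have a history of their own. Averaging over the divisors of one highly composite integer, and the resulting product formula, go back to G\'al \cite{G}. Such sets serve as resonators in \cite{Y}, and for $\zeta(\sigma+it)$ with real $\sigma$ near $1$ in the work of Bondarenko and Seip \cite{BS} and Yang \cite{Y1}. The product formula is also used, for real $s$, in \cite[Section 7]{DSWZ}. Our choice of a factorial is a convenience, which leaves only one parameter. The approximation of a partial Euler product by the Laplace transform of $\rho$ is classical (see \cite[Chapter III.5]{Te}, and \cite{P} for a probabilistic version), and we prove the easy case that we need. The contribution of this note is the observation that one such estimate on a complex disc already contains \eqref{eq:yang}, with its full uniformity in $\ell$.

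\medskip
\textbf{Notations:} $\log_j$ is the logarithm iterated $j$ times, $\gamma$ is Euler's constant, and $p$ is always a prime. The symbols $\lambda$, $y$, $\M$, $G$, $F$ keep the meaning given in Proposition \ref{prop}. All implied constants are absolute.

\section{Preliminary Results}

We use the elementary estimates of Chebyshev and Mertens \cite[Section 2.2]{MV}: for $x\geqslant2$,
\begin{equation}\label{eq:mertens}
\pi(x)\ll\frac{x}{\log x},\qquad\sum_{p\leqslant x}\frac{\log p}{p}=\log x+O(1),\qquad\prod_{p\leqslant x}\Big(1-\frac1p\Big)^{-1}=e^\gamma\log x+O(1).
\end{equation}
We also use Euler's summation formula \cite[Thm 1.12]{MV}: for integers $N\geqslant1$ and for $\Real w>0$, $w\neq1$,
\begin{equation}\label{eq:euler}
\zeta(w)=\sum_{k\leqslant N}\frac1{k^w}+\frac{N^{1-w}}{w-1}-w\int_N^\infty\frac{x-\lfloor x\rfloor}{x^{w+1}}\,dx.
\end{equation}

The Dickman function is continuous on $[0,\infty)$, equals $1$ on $[0,1]$, and satisfies $u\rho'(u)=-\rho(u-1)$ for $u>1$. The next lemma is standard \cite[Thm 7.10]{MV}; we include a proof for completeness.

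\begin{lemma}\label{lem:F}
The function $F$ is entire and has no zeros. Moreover $F^{(\ell)}(0)=\cl$ for all $\ell\geqslant0$, and
\[
F(0)=e^\gamma,\qquad\frac{F'}{F}(z)=\int_0^1e^{uz}\,du.
\]
\end{lemma}

\begin{proof}
Set $\rho(u)=0$ for $u<0$. Then $u\rho(u)=\int_{u-1}^u\rho(v)\,dv$, since the two sides agree for $u\leqslant1$ and have equal derivatives for $u>1$. Thus $\rho$ has no first zero on $[0,\infty)$, so it is positive and non-increasing there, and $\rho(u)\leqslant\rho(u-1)/u$ for $u\geqslant1$. Hence $\rho(u)\leqslant1/\lfloor u\rfloor!$, so $F$ is entire and $F^{(\ell)}(0)=\cl$.

Multiplying the identity for $u\rho(u)$ by $e^{uz}$ and integrating gives $F'(z)=F(z)\int_0^1e^{uz}\,du$. As $F(0)>0$, this shows that $F$ has no zeros, and that
\[
F(-x)=F(0)\exp\Big(-\int_0^x\frac{1-e^{-v}}{v}\,dv\Big)\sim\frac{F(0)}{e^\gamma x}\qquad(x\to+\infty),
\]
the last integral being $\log x+\gamma+o(1)$. But $F(-x)\sim1/x$ by the definition of $F$, so $F(0)=e^\gamma$.
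\end{proof}

\section{Proof of Proposition \ref{prop}}

\begin{proof}
Write $s=1-z/\lambda$ with $|z|\leqslant1$, and put $\varepsilon=(\log\lambda)/\lambda$. We have $\log y\leqslant\lambda$ and $\log y=\lambda(1+O(\varepsilon))$. In particular $|p^{-s}|\leqslant\min(e/p,\,2^{-1/2})$ for $p\leqslant y$. We compare both $G(s)$ and $\lambda F(z)$ with
\[
E(z)=\prod_{p\leqslant y}\big(1-p^{-s}\big)^{-1}.
\]

Let $b_p-1$ be the exponent of $p$ in $y!$, so that $b_p\geqslant\lfloor y/p\rfloor+1>y/p$. By multiplicativity,
\[
G(s)=\prod_{p\leqslant y}\frac1{b_p}\sum_{j=1}^{b_p}\frac{1-p^{-js}}{1-p^{-s}}=E(z)\prod_{p\leqslant y}\Big(1-\frac1{b_p}\sum_{j=1}^{b_p}p^{-js}\Big).
\]
Each factor of the last product is $1+O(1/(pb_p))=1+O(1/y)$, and there are $\pi(y)\ll y/\lambda$ of them. Hence
\begin{equation}\label{eq:GE}
G(s)=E(z)\big(1+O(1/\lambda)\big).
\end{equation}

Next, \eqref{eq:mertens} gives $E(0)=\lambda e^\gamma(1+O(\varepsilon))=\lambda F(0)(1+O(\varepsilon))$. By \eqref{eq:mertens}, partial summation and Lemma \ref{lem:F},
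\begin{align*}
\frac{E'}{E}(z)=\frac1\lambda\sum_{p\leqslant y}\frac{\log p}{p^s-1}
&=\frac1\lambda\sum_{p\leqslant y}\frac{\log p}{p}\,p^{z/\lambda}+O\Big(\frac1\lambda\Big)\\
&=\int_0^{(\log y)/\lambda}e^{uz}\,du+O\Big(\frac1\lambda\Big)=\frac{F'}{F}(z)+O(\varepsilon).
\end{align*}
Integrating along the segment from $0$ to $z$, we get $E(z)=\lambda F(z)(1+O(\varepsilon))$. Since $F$ is bounded on the unit disc, the proposition follows from \eqref{eq:GE}.
\end{proof}

\section{Proof of Theorem \ref{thm:zeta}}

\begin{proof}
Both $|\M|$ and the elements of $\M$ are at most $y!\leqslant e^{y\lambda}\leqslant T^{1/4}$. Let $c(k)$ be the proportion of elements of $\M$ that are divisible by $k$. Then $c(1)=1$, $c(k)=0$ for $k>T^{1/4}$, and $G(s)=\sum_kc(k)k^{-s}$. Define the weight
\[
W(t)=\frac1{T|\M|}\Big|\sum_{n\in\M}n^{it}\Big|^2.
\]
Let $k\geqslant1$ and $m,n\in\M$. If $km\neq n$, then $|\log(n/(km))|\geqslant\log(1+1/n)\gg T^{-1/4}$. The number of pairs $(m,n)$ with $km=n$ is $c(k)|\M|$, because $\M$ contains all divisors of its elements. So, uniformly in $k$,
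\begin{equation}\label{eq:orth}
\int_T^{2T}k^{-it}W(t)\,dt=\frac1{T|\M|}\sum_{m,n\in\M}\int_T^{2T}\Big(\frac n{km}\Big)^{it}dt=c(k)+O\big(T^{-1/2}\big).
\end{equation}

Now let $s=1-z/\lambda$ with $|z|\leqslant1$. Taking $N=\lfloor T^2\rfloor$ in \eqref{eq:euler} gives
\[
\zeta(s+it)=\sum_{k\leqslant T^2}k^{-s-it}+O(1)\qquad(T\leqslant t\leqslant2T),
\]
and we have $\sum_{k\leqslant T^2}|k^{-s}|\ll T^{2/\lambda}\log T\ll T^{1/2}$. Therefore, by \eqref{eq:orth} and Proposition \ref{prop},
\[
\int_T^{2T}\zeta(s+it)W(t)\,dt=G(s)+O(1)=\lambda F(z)+O(\log\lambda).
\]
Divide by $\int_T^{2T}W(t)\,dt=1+O(T^{-1/2})$. We obtain a probability measure $\mu$ on $[T,2T]$, independent of $z$, such that
\begin{equation}\label{eq:disc}
\int\zeta\Big(1-\frac z\lambda+it\Big)\,d\mu(t)-\lambda F(z)\ll\log\lambda\qquad(|z|\leqslant1).
\end{equation}

The left side of \eqref{eq:disc} is holomorphic in a neighbourhood of the closed unit disc. By Cauchy's inequality, its $\ell$-th derivative at $z=0$ is $O(\ell!\log\lambda)$. That is, for every $\ell\geqslant0$,
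\[
\int(-1)^\ell\zeta^{(\ell)}(1+it)\,d\mu(t)=\Big(\cl+O\Big(\ell!\,\frac{\log\lambda}{\lambda}\Big)\Big)\lambda^{\ell+1}.
\]
The maximum of the real part of the integrand is at least its mean, and \eqref{eq:main} follows.

Finally, put $x=\log\lambda=\log_3T$. If $1\leqslant\ell\leqslant x/\log x$, then $\log\ell!\leqslant\ell\log\ell\leqslant x-x(\log_2x)/\log x$. Thus
\begin{equation}\label{eq:range}
\ell!\,\frac{\log\lambda}{\lambda}\leqslant x\exp\Big(-\frac{x\log_2x}{\log x}\Big)\longrightarrow0\qquad(T\to\infty),
\end{equation}
which proves \eqref{eq:yang}.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}

\begin{proof}
Take $T=q$, keep $c(k)$ as above, and put
\[
W(\chi)=\frac1{(q-1)|\M|}\Big|\sum_{n\in\M}\chi(n)\Big|^2.
\]
If $k\leqslant q^{2/3}$ and $m,n\in\M$, then $km$ and $n$ are less than $q$. They are therefore coprime to $q$, and congruent modulo $q$ only when equal. Since $W(\chi_0)\ll q^{-3/4}$, orthogonality gives
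\[
\sum_{\chi\neq\chi_0}\chi(k)W(\chi)=c(k)+O\big(q^{-3/4}\big)\qquad(k\leqslant q^{2/3}).
\]
Let $s=1-z/\lambda$ with $|z|\leqslant1$. For $\chi\neq\chi_0$, the P\'olya--Vinogradov inequality \cite[Thm 9.18]{MV} bounds all partial sums of $\chi$ by $O(\sqrt q\log q)$. Partial summation then yields $L(s,\chi)=\sum_{k\leqslant q^{2/3}}\chi(k)k^{-s}+O(1)$. Hence
\[
\sum_{\chi\neq\chi_0}L(s,\chi)W(\chi)=G(s)+O(1)=\lambda F(z)+O(\log\lambda).
\]
Dividing by $\sum_{\chi\neq\chi_0}W(\chi)=1+O(q^{-3/4})$, we obtain the analogue of \eqref{eq:disc} for a probability measure on the non-principal characters. Cauchy's inequality and \eqref{eq:range} finish the proof as before.
\end{proof}

\end{document}
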